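\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calU}{\mathcal{U}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Polynomial bounds for fewnomial varieties]{Polynomial Betti number bounds for
fewnomial varieties via plurisubharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the sum of the Betti numbers of a hypersurface in $\R^n_>$, for fixed $n$, by a
polynomial in its number of monomials and in the ratio between the volume of its Newton
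polytope and that of the smallest simplex spanned by its exponents. The bound holds for
all coefficients, allows singularities, and extends to any number of equations.
\end{abstract}
\maketitle

Let $X$ be a hypersurface in the positive orthant $\R^n_>$, defined by a polynomial with
$N=n{+}l{+}1$ monomials, and write $b_*(X)$ for the sum of its Betti numbers over a field.
There are two classical ways to estimate $b_*(X)$. The first, due to Oleinik, Petrovsky,
Thom, and Milnor (see~\cite{Mi64}), uses the degree or the volume of the Newton polytope.
Both grow without limit under monomial changes of variables, which do not alter the
topology of $X$. The second, due to Khovanskii~\cite{Kh91}, uses only $n$ and $l$.
Bihan and Sottile sharpened Khovanskii's estimates, first for the number of positive
solutions of a system~\cite{BS07} and then for smooth hypersurfaces~\cite{BS09}, where
they obtained
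\begin{equation}\label{eq:BS}
   b_*(X)\ <\ (e^2+3)\,2^{\binom{l}{2}}\,n^l\,2^{n-3}\,.
\end{equation}

Later work has improved the dependence on $n$ for the number of connected
components~\cite{BHT,FNR} and the constant for the number of solutions~\cite{WW}. All of
these bounds retain an exponent which is quadratic in $l$. Kushnirenko expected far less.
He conjectured that $n$ equations with $t_1,\dotsc,t_n$ terms have at most
$\prod_j(t_j-1)$ non degenerate positive solutions. Although this exact formula is
false~\cite{Ha}, it raises the question of when the topology is polynomial in the number
of monomials, for fixed $n$. The constructions of~\cite{Bi,WW}, with $\binom{n+l}{n}$
solutions, have such growth. Polynomial upper bounds are known on average over Gaussian
coefficients~\cite{BET}, and for two plane curves when one of them has low
degree~\cite{KPT}. On the other hand, the recent disproof of the real
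$\tau$-conjecture~\cite{Fr} shows that special coefficients may produce many more real
zeroes than a count of parameters would suggest.

We show that one elementary affine invariant of the exponents limits what any choice of
coefficients can do. Throughout, $\calA\subset\R^n$ is a set of $N$ exponent vectors, not
necessarily integral, whose convex hull $P$ has dimension $n$. The {\it relative volume}
of $\calA$ is
\[
   \kappa(\calA)\ :=\ \frac{\Vol(P)}{\min_S\Vol(S)}\ \in\ [1,\infty]\,,
\]
where $S$ runs over the convex hulls of all sets of $n{+}1$ points of $\calA$. It is
finite exactly when $\calA$ is in general position.

\begin{theorem}\label{Th:hyper}
Let $X\subset\R^n_>$ be the zero set, smooth or not, of a real polynomial with exponents
in $\calA$. Then
\[
   b_*(X)\ \leq\ \kappa(\calA)^{21n}\,(3N)^{126n^2}\,.
\]
\end{theorem}

Thus, at the price of a power, the lattice in the classical volume bound may be replaced
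by the smallest simplex of the support. For example, let $N>n$ be prime and take the
points $(i,i^2,\dotsc,i^n)$ for $0\leq i<N$, with their coordinates reduced modulo $N$
(a construction of Erd\H{o}s, see~\cite{Ro}). Any $n{+}1$ of them span a simplex of volume
at least $1/n!$, as a Vandermonde determinant is non zero modulo $N$. If every coordinate
is moved arbitrarily by at most $1/(4n\cdot n!\,N^{n-1})$, we still have
$\kappa\leq 2\,n!\,N^n$. This gives an explicit open set of supports on which
$b_*(X)\leq N^{O(n^2)}$ for all coefficients. After clearing denominators, it contains
integral supports of arbitrarily large volume, and~\eqref{eq:BS} gives only about
$2^{N^2/2}$ for them when $n$ is fixed.

The method of~\cite{BS09} is limited to hypersurfaces, and its authors asked for an
extension to complete intersections. Ours applies to any variety, once simplices are
replaced by forests. A {\it forest} is an acyclic graph with vertex set $\calA$, its
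{\it trees} are those components which have an edge, and its {\it edge vectors} are the
differences $\alpha-\alpha'$ along its edges. When a forest $F$ has $n$ edges, let
$\det F$ be the absolute value of the determinant of its edge vectors. For $r\geq1$, set
\[
  \kappa_r(\calA)\ :=\
  \frac{n!\,\Vol(P)}{\min\{\det F : F\mbox{ has $n$ edges and at most $r$ trees}\}}\,.
\]
Then $\kappa=\kappa_1\leq\kappa_2\leq\dotsb$, and $\kappa_r=\kappa_n$ for $r\geq n$.

\begin{theorem}\label{Th:variety}
Let $X\subset\R^n_>$ be the common zero set of any $r$ real polynomials with exponents in
$\calA$. Then
\[
   b_*(X)\ \leq\ \kappa_r(\calA)^{21n}\,(3N)^{126n^2}\,.
\]
\end{theorem}

For square systems we obtain an exponent which is linear in $n$, and a statement which
makes no assumption of general position. In the coordinates $z=\log x$, a system becomes
a list $\varphi_1,\dotsc,\varphi_n$ of real exponential sums $\sum c\,e^{\alpha\cdot z}$.
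Suppose that each has at least two terms, and let $N$ now be the sum of their numbers of
terms. After rescaling $z$, all exponents satisfy $|\alpha|\leq 1$. For $0<\sigma\leq1$,
call $z\in\R^n$ {\it $\sigma$-resonant} if one can select two terms in each $\varphi_j$
so that
\begin{enumerate}
\item in absolute value at $z$, both are at least $1/(60N)$ times the largest term of
      $\varphi_j$, and
\item the $n$ differences of the selected exponents form a matrix whose least singular
      value is less than $\sigma$.
\end{enumerate}

\begin{theorem}\label{Th:roots}
Set $L:=60N^3/\sigma$. With at most $L^{10n}$ exceptions, every real solution of
$\varphi_1=\dotsb=\varphi_n=0$ lies within distance $L^2$ of a $\sigma$-resonant point.
In particular, if no selection of exponents satisfies $(2)$, then the system has at most
$L^{10n}$ real solutions, whatever its coefficients.
\end{theorem}

For instance, let $e_1,\dotsc,e_n$ be the standard basis and suppose that $\varphi_j$ has
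$t$ terms, whose exponents are within $1/(4t\sqrt{n})$ of the points $\frac{k}{t}e_j$ for
$k=0,\dotsc,t{-}1$. The second statement applies with $\sigma=1/(2t)$ and gives
$(nt)^{O(n)}$ solutions. This is singly exponential in every dimension. When $t\geq n$ and
$t\geq 3$, it is at most a fixed power of Kushnirenko's number $(t-1)^n$, which is attained in this
family.

Here is the plan of the proof. The quadratic exponent in~\eqref{eq:BS} comes from the
repeated use of Rolle's Theorem, which we avoid. We multiply the monomials by complex
numbers $e^{\delta_i}$ with $|\delta_i|<1$ and count the {\it complex} solutions of the
perturbed system with a non negative weight of compact support. If the weight is
plurisubharmonic wherever solutions can occur, then the weighted count is a
plurisubharmonic function of $\delta$. Its value at $\delta=0$ is therefore at most its
average, and the average is easy to estimate. We make the weight from a convex function
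with bounded gradient, by subtracting its Gaussian smoothing. The convex function is the
logarithm of a Gram determinant, and forests arise in showing that it is strictly convex
near the solutions. Morse theory on a manifold with corners then yields the Betti numbers.

Several ingredients have predecessors. The passage from critical points to Betti numbers
follows~\cite{BS09}, combined with Milnor's device of thickening a singular
variety~\cite{Mi64}. Gelfond~\cite{Ge} and Kazarnovskii~\cite{Ka} studied systems of
exponential sums whose complex zeroes are confined to a strip by a non degeneracy
condition at infinity, and they computed the mean density of those zeroes. Bounded
functions which are strongly plurisubharmonic on a given set appear in Catlin's
work~\cite{Ca}, and the Monge--Amp\`ere mass of a convex function was used to measure
amoebas by Passare and Rullg{\aa}rd~\cite{PR}.

We do not remove the factor $2^{\binom{l}{2}}$ for arbitrary supports.
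Theorem~\ref{Th:hyper} says nothing when $n{+}1$ exponents lie on a hyperplane, and it
improves on~\eqref{eq:BS} when $l^2$ is large compared to $n\log\kappa+n^2\log N$. The
numerical constants have not been optimized. Section~\ref{S:count} develops the counting
principle and proves Theorem~\ref{Th:roots}, Section~\ref{S:critical} applies it to
critical points, and Section~\ref{S:proof} proves Theorem~\ref{Th:variety}, whose case
$r=1$ is Theorem~\ref{Th:hyper}.

%
%
\section{Counting zeroes with a plurisubharmonic weight}\label{S:count}

Let $A$ be a real $N\times n$ matrix whose rows $\alpha_1,\dotsc,\alpha_N$ have Euclidean
norm at most $1$. The rows need not be distinct. For $\zeta\in\C^N$, write $e^\zeta$ for
the point $(e^{\zeta_1},\dotsc,e^{\zeta_N})$ of the torus $(\C^\times)^N$. Let $W$ be a
closed algebraic subset of this torus, all of whose irreducible components have
codimension at most $n$. Let $W_0$ be the union of the components of codimension exactly
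$n$, and suppose that their closures in $\C^N$ have total degree at most $d$.

A {\it real solution} is a point $s\in\R^n$ with $e^{As}\in W$. We need to control the
open set
\[
  \calU\ :=\ \{x\in\R^n : \mbox{some $y\in W$ has }
      \bigl|\log|y_i|-\alpha_i\cdot x\bigr|<2\mbox{ for all }i\}\,.
\]

\begin{proposition}\label{P:count}
Let $\Lambda\geq1\geq\epsilon>0$, and let $\Phi\colon\R^n\to\R$ be a smooth convex
function with $|\nabla\Phi|\leq\Lambda$. Call a real solution $s$ {\rm confined} if
$\Hess\Phi(x)\succeq\epsilon I$ at every $x\in\calU$ with $|x-s|\leq 9n\Lambda/\epsilon$.
Then the number of confined solutions is at most
\[
    d\,(4N\Lambda/\epsilon)^{5n}\,.
\]
\end{proposition}

We use two standard facts about analytic sets, for which see~\cite{Ch}. Let $Z$ be an
analytic set of pure dimension $N$ and $\pi\colon Z\to\C^N$ a holomorphic map. If a point
is isolated in its fibre, then it has arbitrarily small neighborhoods on which $\pi$ is a
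proper finite branched covering of an open set. For such a covering, the sum of a
continuous plurisubharmonic function over the fibres, taken with multiplicities, is
continuous and plurisubharmonic. (It is plurisubharmonic off the branch locus, which is
removable.)

\begin{proof}
{\it Step 1: the weight.}
Let $g$ be a standard Gaussian vector in $\R^n$, and set
\[
  R\ :=\ 2\Lambda/\epsilon\,,\qquad B\ :=\ \sqrt{n}\,\Lambda R\ \geq\ 2\,,\qquad
  \Psi(x)\ :=\ \Phi(x)-\E\,\Phi(x+Rg)\,.
\]
Jensen's inequality and the bound on $\nabla\Phi$ give $-B\leq\Psi\leq0$. For a unit
vector $v$, Gaussian integration by parts gives
\[
  \partial_v^2\,\E\,\Phi(x+Rg)\ =\
  \frac1R\,\E\bigl[(v\cdot g)\,(v\cdot\nabla\Phi(x+Rg))\bigr]
  \ \leq\ \frac{\Lambda}{R}\ =\ \frac{\epsilon}{2}\,.
\]
Thus $\Hess\Psi\succeq\frac{\epsilon}{2}I$ wherever $\Hess\Phi\succeq\epsilon I$.

Fix a confined solution $s$. For $z\in\C^n$, set
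\[
   h(z)\ :=\ \Psi(\re z)+B+2-\tfrac{\epsilon}{16}|z-s|^2\,,
\]
and let $h_+:=\max(h,0)$ and $\Omega:=\{z : h(z)>-1\}$. The superlevel sets $\{h\geq c\}$
are compact, $h\leq B+2$, and $h\geq1$ within distance $2$ of $s$. Since
$B+3\leq\frac52B$, the set $\Omega$ lies in the ball about $s$ of radius $\rho$, where
\[
   \rho^2\ :=\ 80\sqrt{n}\,\Lambda^2/\epsilon^2\ \leq\ (9n\Lambda/\epsilon)^2\,.
\]
The complex Hessian of $\Psi(\re z)$ is $\frac14\Hess\Psi$. As $s$ is confined, the
complex Hessian of $h$ is at least $(\frac{\epsilon}{8}-\frac{\epsilon}{16})I$ on the open
set
\[
   \Omega'\ :=\ \{z\in\Omega : \re z\in\calU\}\,.
\]
So $h$ is strictly plurisubharmonic on $\Omega'$, and $h_+$ is plurisubharmonic there.
\smallskip

{\it Step 2: the weighted count.}
Let $\D$ be the open unit disc, set
\[
   Z\ :=\ \{(z,\delta)\in\Omega\times\D^N : e^{Az+\delta}\in W\}\,,
\]
and let $\pi\colon Z\to\D^N$ be the projection. By the definition of $\calU$, every
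$(z,\delta)\in Z$ has $z\in\Omega'$.

We claim that the fibres of $\pi$ are discrete. Otherwise, for some $\delta\in\D^N$, the
closed analytic set $\{z\in\C^n : e^{Az+\delta}\in W\}$ has an irreducible component $Y$
of positive dimension which meets $\Omega$. Then $h|_Y$ attains its maximum, necessarily
at a point of $\Omega'$. Take a non constant holomorphic disc in $Y\cap\Omega'$ centered
at that point. The pullback of $h$ is subharmonic with an interior maximum, so it is
constant. This contradicts strict plurisubharmonicity.

Since $(z,\delta)\mapsto e^{Az+\delta}$ is a submersion, every local component of $Z$ has
dimension at least $N$. By the claim, $Z$ has pure dimension $N$, and $e^{Az+\delta}$
lies in $W_0$ for all $(z,\delta)\in Z$. Define
\[
   T(\delta)\ :=\ \sum_{(z,\delta)\in Z} m(z,\delta)\,h_+(z)\,,
\]
where $m(z,\delta)\geq1$ is the local degree of $\pi$. The fibre over a point $\delta_0$
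has finitely many points in the compact set $\{h\geq0\}$. Choose disjoint neighborhoods of
them on which $\pi$ is a branched covering. For $\delta$ near $\delta_0$, these contain
all points of the fibre which contribute to $T(\delta)$, again by compactness. Hence $T$
is continuous and plurisubharmonic on $\D^N$. Let $\nu(s)$ be the number of real solutions
within distance $2$ of $s$. The sub-mean value inequality gives
\begin{equation}\label{eq:mean}
   \nu(s)\ \leq\ T(0)\ \leq\ \frac{1}{\Vol(\D^N)}\int_{\D^N}T\,.
\end{equation}

{\it Step 3: the average.}
For a holomorphic form $\omega$ of top degree, let $|\omega|^2$ be the associated measure,
normalized to be Lebesgue measure for the product of the coordinate differentials. By the
change of variables formula,
\[
  \int_{\D^N}T\ \leq\ (B+2)\int_Z|d\delta_1\wedge\dotsb\wedge d\delta_N|^2\,.
\]
Putting $\zeta:=Az+\delta$ identifies $Z$ with an open subset of
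$\Omega\times\widetilde W$, where $\widetilde W:=\{\zeta : e^\zeta\in W_0\}$ has dimension
$N-n$. On its smooth part,
\[
   d\delta_1\wedge\dotsb\wedge d\delta_N\ =\
   \sum_{|I|=n}\pm\det(A_I)\;dz_1\wedge\dotsb\wedge dz_n\wedge d\zeta_{I^c}\,,
\]
where $A_I$ consists of the rows indexed by $I$ and
$d\zeta_{I^c}:=\bigwedge_{i\notin I}d\zeta_i$. By Hadamard's inequality,
$|\det A_I|\leq1$.

For fixed $z$, the point $\zeta$ lies in the polydisc $Az+\D^N$, on which the exponential
is injective. By B\'ezout's Theorem, a general fibre of the projection of $W_0$ to the
coordinates in $I^c$ has at most $d$ points. Thus the integral of $|d\zeta_{I^c}|^2$ over
$\widetilde W\cap(Az+\D^N)$ is at most $d\Vol(\D^{N-n})$. The volume of $\Omega$ is at most
$\Vol(\D^n)\rho^{2n}/n!$. The Cauchy--Schwarz inequality and~\eqref{eq:mean} now give
\begin{equation}\label{eq:local}
   \nu(s)\ \leq\ (B+2)\,d\,\binom{N}{n}^2\frac{\rho^{2n}}{n!}
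   \ \leq\ 4\cdot80^n\,d\,N^{2n}\,\frac{\Lambda^{2n+2}}{\epsilon^{2n+1}}\,.
\end{equation}
For the second inequality we used $B+2\leq4\sqrt{n}\Lambda^2/\epsilon$ and
$n^{(n+1)/2}\leq(n!)^3$.\smallskip

{\it Step 4: covering the confined solutions.}
Suppose that $s_1,\dotsc,s_k$ are confined solutions at pairwise distance greater than
$2$. The open unit balls about them are disjoint and lie in $\calU$, so
$\Hess\Phi\succeq\epsilon I$ on their union. The map $\nabla\Phi$ is injective on this
union, since a convex function with the same gradient at two points is affine between
them. Its Jacobian is at least $\epsilon^n$ and its image lies in a ball of radius
$\Lambda$. Comparing volumes gives $k\leq(\Lambda/\epsilon)^n$.

If the family $s_1,\dotsc,s_k$ is maximal, then every confined solution is within distance
$2$ of some $s_j$. Multiplying~\eqref{eq:local} by $(\Lambda/\epsilon)^n$ gives a number
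which is at most $d(4N\Lambda/\epsilon)^{5n}$.
\end{proof}

The simplest application is to a product of hyperplanes.

\begin{proof}[Proof of Theorem~$\ref{Th:roots}$]
Number all the terms from $1$ to $N$, so that
$\varphi_j=\sum_{i\in I_j}c_ie^{\alpha_i\cdot z}$ with disjoint index sets $I_j$ and
$c_i\neq0$. Note that $N\geq2n$. Let $W$ be defined by the $n$ equations
$\sum_{i\in I_j}c_iy_i=0$. It has codimension $n$ and degree $1$. Set
\[
   \Phi(x)\ :=\ \sum_{j=1}^n\log\sum_{i\in I_j}c_i^2e^{2\alpha_i\cdot x}\,,
\]
so that $|\nabla\Phi|\leq\Lambda:=2n$. For $i\in I_j$, let $p_i$ be the ratio of
$c_i^2e^{2\alpha_i\cdot x}$ to the $j$th inner sum. Then
\[
  \partial_v^2\Phi(x)\ =\
  4\sum_{j=1}^n\ \sum_{\substack{i,k\in I_j\\ i<k}}
     p_ip_k\bigl((\alpha_i-\alpha_k)\cdot v\bigr)^2\ \geq\ 0\,.
\]

Let $x\in\calU$. The terms of $\varphi_j(x)$ sum to zero after they are multiplied by
suitable complex numbers of modulus between $e^{-2}$ and $e^2$. The second largest term is
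therefore at least $1/(e^4N)>1/(60N)$ times the largest, and their indices $i,k$ satisfy
$p_ip_k\geq e^{-8}N^{-4}$. If $x$ is not $\sigma$-resonant, these $n$ pairs do not
satisfy~(2), and so $\Hess\Phi(x)\succeq\epsilon I$ with $\epsilon:=\sigma^2/(800N^4)$.

Both $9n\Lambda/\epsilon$ and $4N\Lambda/\epsilon$ are at most $L^2$. Thus a solution with
no $\sigma$-resonant point within distance $L^2$ is confined, and
Proposition~\ref{P:count} bounds the number of these by $L^{10n}$.
\end{proof}

%
%
\section{Critical points of a linear function}\label{S:critical}

We keep the matrix $A$, assume that $N\geq n\geq1$, and regard forests as graphs on the
indices $1,\dotsc,N$. For $0<\sigma\leq1$, say that real vectors $b_1,\dotsc,b_m$ are
{\it $\sigma$-independent} if
\[
   |t_1b_1+\dotsb+t_mb_m|\ \geq\ \sigma\,|t|
\]
for all $t\in\R^m$. The inequality then holds for all $t\in\C^m$.

\begin{proposition}\label{P:critical}
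Let $1\leq r\leq n$ and $u\in\R^n$. Suppose that for every forest with at most $r$ trees,
any $n$ or fewer members of the list consisting of $u$ and the edge vectors of that forest
are $\sigma$-independent. Let $C$ be a real $r\times N$ matrix of rank $r$, and let
$\varphi_1,\dotsc,\varphi_r$ be the entries of $Ce^{Az}$. Then there are at most
\[
    (17N^2/\sigma)^{21n}
\]
points of $\R^n$ at which all $\varphi_j$ vanish and
$\nabla\varphi_1,\dotsc,\nabla\varphi_r,u$ are linearly dependent.
\end{proposition}

The Jacobian matrix of $Ce^{Az}$ is $C\diag(e^{Az})A$. The points to be counted are
therefore the real solutions for the set $W$ of those $y\in(\C^\times)^N$ with $Cy=0$ at
which $u$ and the $r$ rows of $C\diag(y)A$ are linearly dependent. Inside the kernel of
$C$, this is the locus where an $(r{+}1)\times n$ matrix has rank at most $r$. Each
component of such a locus has codimension at most $n-r$ (see~\cite[Ch.~14]{Fu}), so each
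component of $W$ has codimension at most $n$ in the torus. As $W$ is defined by
polynomials of degree at most $n$, its components of codimension $n$ are also components
of the zero set of $n$ general linear combinations of these polynomials. Their total
degree is thus at most $d:=n^n$.

For $x\in\R^n$, set $C_x:=C\diag(e^{Ax})$ and
\[
  \Phi(x)\ :=\ \log\det(C_xC_x^{T})\ =\
   \log\sum_{|I|=r}(\det C_I)^2\exp\Bigl(2\sum_{i\in I}\alpha_i\cdot x\Bigr)\,,
\]
where $C_I$ consists of the columns of $C$ indexed by $I$. The second expression, given by
the Cauchy--Binet formula, shows that $|\nabla\Phi|\leq2n$. Let
$\Pi:=C_x^T(C_xC_x^T)^{-1}C_x$ be the orthogonal projection onto the row space of $C_x$.
For $v\in\R^n$ put $a:=\diag(Av)$. Differentiating twice and using
$\Pi_{ii}=\sum_k\Pi_{ik}^2$, we get
\begin{equation}\label{eq:Hess}
  \partial_v^2\Phi(x)\ =\ 4\tr(\Pi a^2)-4\tr(\Pi a\Pi a)\ =\
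   4\sum_{i<k}\Pi_{ik}^2\bigl((\alpha_i-\alpha_k)\cdot v\bigr)^2\,.
\end{equation}
In particular, $\Phi$ is convex. It is strictly convex on $\calU$ because $\Pi$ has
enough large entries there.

\begin{lemma}\label{L:forest}
Under the hypotheses of Proposition~$\ref{P:critical}$, set $\theta:=\sigma/(200N^3)$.
For each $x\in\calU$ there is a forest with $n$ edges and at most $r$ trees such that
$|\Pi_{ik}|>\theta$ for each of its edges $ik$.
\end{lemma}

\begin{proof}
Let $G$ be the graph joining $i\neq k$ when $|\Pi_{ik}|>\theta$, and let $F$ consist of
a spanning tree of each component of $G$.

We first show that $F$ has at most $r$ trees. For a component $K$ of $G$, let $\Pi_K$ be
the corresponding principal submatrix of $\Pi$. As $\Pi^2=\Pi$, the matrix $\Pi_K-\Pi_K^2$
is the product of an off-diagonal block of $\Pi$ and its transpose, so its norm is at most
$N^2\theta^2$. If $K$ has an edge, then the largest eigenvalue $\lambda$ of $\Pi_K$
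exceeds $\theta$. It must then exceed $\frac12$, for otherwise
$\lambda\leq2(\lambda-\lambda^2)\leq2N^2\theta^2\leq\theta$. The block diagonal matrix
with blocks $\Pi_K$ differs from $\Pi$ by a matrix of norm at most $N\theta<\frac12$.
Since $\Pi$ has rank $r$, it has at most $r$ eigenvalues greater than $\frac12$. Thus at
most $r$ components of $G$ have an edge.

We next show that $F$ has at least $n$ edges. Choose $y\in W$ as in the definition of
$\calU$, and write $y_i=e^{\alpha_i\cdot x}g_i$, so that $e^{-2}<|g_i|<e^2$. From $Cy=0$
we have $\Pi g=0$. For a component $K$, let $g_K$ agree with $g$ on $K$ and vanish
elsewhere. The $i$th entry of $\Pi g_K$ is $\sum_{k\in K}\Pi_{ik}g_k$ if $i\notin K$,
and it is $-\sum_{k\notin K}\Pi_{ik}g_k$ if $i\in K$. Hence
\begin{equation}\label{eq:gK}
    |\Pi g_K|\ \leq\ e^2N^{3/2}\theta\,.
\end{equation}

Since $y\in W$ and $u\neq0$, there is a non zero row vector $\mu\in\C^r$ such that
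$\mu C\diag(y)A$ is a multiple $\gamma u$ of $u$. Set $p:=(\mu C_x)^T$, which is non zero,
and scale $\mu$ so that $|p|=1$. Then $\Pi p=p$. The vector $q$ with entries $q_i:=p_ig_i$
satisfies
\[
    |q|\ \geq\ e^{-2}\qquad\mbox{and}\qquad \sum_iq_i\alpha_i\ =\ \gamma u\,.
\]
Its sum over a component $K$ is $p^Tg_K=p^T\Pi g_K$, which is bounded by~\eqref{eq:gK}.
In each component, subtract this sum from one entry of $q$. We obtain a vector $q'$ whose
sum over each component is zero, with
\[
    \sum_i|q_i-q_i'|\ \leq\ \eta\ :=\ e^2N^{5/2}\theta\,.
\]
Such a vector is a linear combination $q'=\sum_{ik\in F}t_{ik}(e_i-e_k)$ of differences of
standard basis vectors of $\C^N$ along the edges of $F$. Therefore
\[
   \Bigl|\sum_{ik\in F}t_{ik}(\alpha_i-\alpha_k)-\gamma u\Bigr|\ =\
   \Bigl|\sum_i(q_i'-q_i)\alpha_i\Bigr|\ \leq\ \eta\,.
\]
If $F$ had fewer than $n$ edges, then its edge vectors together with $u$ would be
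$\sigma$-independent, so that $|t|\leq\eta/\sigma$. This would give the contradiction
\[
  e^{-2}\ \leq\ |q|\ \leq\ \eta+2\sqrt{N}\,\eta/\sigma\ \leq\
   3e^2N^3\theta/\sigma\ =\ 3e^2/200\ <\ e^{-2}\,.
\]

Finally, remove leaves from $F$ until exactly $n$ edges remain. This does not increase the
number of trees.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{P:critical}$]
The edge vectors of the forest in Lemma~\ref{L:forest} form a square matrix with least
singular value at least $\sigma$. By~\eqref{eq:Hess}, we have
$\Hess\Phi\succeq\epsilon I$ on all of $\calU$, where
$\epsilon:=4\theta^2\sigma^2=\sigma^4/(10^4N^6)$. Every real solution is therefore
confined. By Proposition~\ref{P:count} with $\Lambda=2n$, their number is at most
\[
   n^n\bigl(8\cdot10^4\,nN^7/\sigma^4\bigr)^{5n}\ \leq\ (17N^2/\sigma)^{21n}\,,
\]
as $n\leq N$ and $8\cdot10^4<17^4$.
\end{proof}

%
%
\section{Proof of Theorem~\ref{Th:variety}}\label{S:proof}

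Write $\kappa:=\kappa_r(\calA)$, which we may suppose is finite. In logarithmic
coordinates, $X$ is the common zero set in $\R^n$ of exponential sums
$\varphi_1,\dotsc,\varphi_r$ with exponents in $\calA=\{\alpha_1,\dotsc,\alpha_N\}$.
Translating $\calA$ multiplies the equations by a positive function, and a linear change
of $\calA$ amounts to a linear change of coordinates. Neither affects $\kappa$ or $b_*(X)$.

We may thus assume that a simplex of largest volume with vertices in $\calA$ has the
vertices $0,e_1/\sqrt{n},\dotsc,e_n/\sqrt{n}$. By maximality, every coordinate of every
$\alpha_i$ is at most $1/\sqrt{n}$ in absolute value, so $|\alpha_i|\leq1$. Also,
$n!\Vol(P)\geq n^{-n/2}$, and the constant function is one of our exponentials.

We will cut $X$ with a large parallelepiped. Its facet normals and the Morse function
must be chosen so that Proposition~\ref{P:critical} applies on every face.

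\begin{lemma}\label{L:frame}
Define $\sigma$ by $1/\sigma=3n(2n)^nN^{2n}\kappa$. There are vectors
$w_1,\dotsc,w_n\in\R^n$ and a set $\mathcal{G}\subset\R^n$ of positive measure with the
following property. For each $u\in\mathcal{G}$ and each forest with at most $r$ trees, any
$n$ or fewer members of the list consisting of $u,w_1,\dotsc,w_n$ and the edge vectors of
that forest are $\sigma$-independent.
\end{lemma}

\begin{proof}
A forest with $n$ edges and at most $r$ trees has determinant at least $n^{-n/2}/\kappa$,
and its edge vectors have length at most $2$. By Cramer's rule and Hadamard's inequality,
the inverse of their matrix has norm at most
$\sqrt{n}\,2^{n-1}n^{n/2}\kappa\leq(2n)^n\kappa$. Thus they are $\sigma_0$-independent,
where $1/\sigma_0:=(2n)^n\kappa$. The same holds for a forest with fewer than $n$ edges and
at most $r$ trees, as it can be enlarged to one with $n$ edges and at most $r$ trees. We
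verify the lemma for these forests, those having {\it at most $n$ edges}, and the lemma
and the hypothesis of Proposition~\ref{P:critical} are to be read with this restriction.
Only such forests were used in the proofs of Lemma~\ref{L:forest} and
Proposition~\ref{P:critical}.

Choose $w_0,\dotsc,w_n$ independently and uniformly in the cube
$[-1/\sqrt{n},1/\sqrt{n}]^n$, and set $\tau:=N^{-2n}$. A unit normal to a hyperplane has a
coordinate of size at least $1/\sqrt{n}$, so $w_j$ lies within distance $\tau$ of a given
proper subspace with probability at most $n\tau$. Consider the subspaces spanned by at most
$n{-}1$ vectors from among the $\binom N2$ differences of exponents and the $w_k$ with
$k\neq j$. There are at most $N^{2n-2}$ of them. Since $(n+1)\,n\tau N^{2n-2}<1$, with
positive probability every $w_j$ is at distance more than $\tau$ from all of its
subspaces. By Fubini's Theorem we may fix $w_1,\dotsc,w_n$ so that this holds for all
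$u=w_0$ in a set $\mathcal{G}$ of positive measure.

Let $b=\sum t_{ik}(\alpha_i-\alpha_k)+\sum s_jw_j$ be a combination of at most $n$ members
of a list as in the statement. Then $|s_j|\leq|b|/\tau$ for each $j$. The first sum
therefore has length at most $2n|b|/\tau$, and so $|t|\leq2n|b|/(\tau\sigma_0)$. Altogether,
$|(t,s)|\leq3n|b|/(\tau\sigma_0)=|b|/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:variety}$]
Take $\sigma$, $w_1,\dotsc,w_n$, and $\mathcal{G}$ from Lemma~\ref{L:frame}, and set
$\Xi:=(17N^2/\sigma)^{21n}$. We show that
\begin{equation}\label{eq:goal}
    b_*(X)\ \leq\ 9^n\,\Xi\,.
\end{equation}
If $n$ of the $\varphi_j$ are linearly independent, apply Proposition~\ref{P:critical} to
these. Any $n{+}1$ vectors in $\R^n$ are dependent, so $X$ is a set of at most $\Xi$
points. After discarding redundant equations, we may therefore assume that $r<n$.

The vectors $w_1,\dotsc,w_n$ form a basis. For $M\in\R^n_>$ and $\eta\in\R^r_>$, consider
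the compact sets
\begin{align*}
   Q\ &:=\ \{z\in\R^n : |w_k\cdot z|\leq M_k\mbox{ for }k=1,\dotsc,n\}\,,\\
   Y\ &:=\ \{z\in Q : |\varphi_j(z)|\leq\eta_j\mbox{ for }j=1,\dotsc,r\}\,.
\end{align*}
Given $I\subset\{1,\dotsc,r\}$, $J\subset\{1,\dotsc,n\}$, and a choice of signs, we have
the system
\begin{equation}\label{eq:stratum}
   \varphi_j(z)\ =\ \pm\eta_j\quad(j\in I)\,,\qquad
   w_k\cdot z\ =\ \pm M_k\quad(k\in J)\,.
\end{equation}
There are $3^{r+n}\leq9^n$ such systems. By the theorems of Sard and Fubini, for almost
every $M$ and then for almost every $\eta$, the equations of each system have independent
differentials at all of their solutions. In that case $Y$ is a manifold with corners, and
its strata are open subsets of the manifolds~\eqref{eq:stratum}.

It suffices to bound $b_*(Y)$ for these $M$ and $\eta$. Indeed, any finite set of
independent homology classes of $X$ is represented by cycles in $X\cap Q$ when all $M_k$
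are large, and these cycles are independent in the homology of $X\cap Q$. The compact
semianalytic set $X\cap Q$ is triangulable~\cite{Lo}, so it is a retract of one of its
neighborhoods in $\R^n$. For small $\eta$ that neighborhood contains $Y$. Then $X\cap Q$ is
a retract of $Y$, and $b_*(X\cap Q)\leq b_*(Y)$.

For almost every $u$, the function $z\mapsto u\cdot z$ has only non degenerate critical
points on each manifold~\eqref{eq:stratum}, and none of them lies on a manifold obtained
by imposing a further equation. This follows from Sard's Theorem for the projections of
the conormal bundles to $\R^n$, as these bundles have dimension $n$ and their restrictions
to the smaller manifolds have smaller dimension. Choose such a $u$ in $\mathcal{G}$. A
small perturbation of the function separates its critical values without changing its
critical points, and gives a stratified Morse function on $Y$. By Morse theory for
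manifolds with corners (\cite{GM88} and~\cite[Proposition~2]{BS09}), $b_*(Y)$ is at most
the total number of critical points of $u\cdot z$ on the manifolds~\eqref{eq:stratum}.

Fix one of these manifolds which is not empty. The equations indexed by $J$ define an
affine space $z_0+E$, where $E$ is a linear subspace of dimension $n':=n-|J|$. Take a
forest with at most $n'$ edges and at most $r$ trees, and take at most $n'$ vectors from
among its edge vectors and $u$. Together with the $w_k$ for $k\in J$, which span $E^\perp$,
they are $\sigma$-independent. Hence their orthogonal projections to $E$ are
$\sigma$-independent.

If $I$ is empty, the manifold is either a point or an affine space on which $u\cdot z$ is
not constant, so it has at most one critical point. Otherwise $1\leq|I|\leq n'$. On
$z_0+E$, the functions $\varphi_j\mp\eta_j$ for $j\in I$ are exponential sums whose
exponents are the projections of $\alpha_1,\dotsc,\alpha_N$ to $E$. Their coefficient
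matrix has rank $|I|$, because their differentials are independent at some point.
Proposition~\ref{P:critical}, applied in $E$, shows that there are at most
$(17N^2/\sigma)^{21n'}\leq\Xi$ critical points. This proves~\eqref{eq:goal}.

It remains to substitute the value of $\sigma$. As $1\leq n<N$,
\[
   9^{1/21}\cdot17N^2/\sigma\ \leq\ 57\,n(2n)^nN^{2n+2}\kappa
   \ \leq\ (3N)^{6n}\kappa\,.
\]
Raising this to the power $21n$ gives $9^n\Xi\leq\kappa^{21n}(3N)^{126n^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi}
F.~Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, 2026,
arXiv:2612.02674.

\bibitem{BHT}
F.~Bihan, T.~Humbert, and S.~Tavenas, \emph{New bounds for the number of connected
components of fewnomial hypersurfaces}, 2022, arXiv:2208.04590.

\bibitem{BS07}
F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial
systems}, Mosc. Math. J. \textbf{7} (2007), 387--407.

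\bibitem{BS09}
F.~Bihan and F.~Sottile, \emph{Betti number bounds for fewnomial hypersurfaces via
stratified Morse theory}, 2008, arXiv:0801.2554.

\bibitem{BET}
P.~B\"urgisser, A.~Erg\"ur, and J.~Tonelli-Cueto, \emph{On the number of real zeros of
random fewnomials}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 721--732.

\bibitem{Ca}
D.~Catlin, \emph{Global regularity of the $\bar\partial$-Neumann problem}, Proc. Sympos.
Pure Math., vol.~41, Amer. Math. Soc., 1984, pp.~39--49.

\bibitem{Ch}
E.~M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{FNR}
J.~Forsg{\aa}rd, M.~Nisse, and J.~M. Rojas, \emph{New subexponential fewnomial
hypersurface bounds}, 2017, arXiv:1710.00481.

\bibitem{Fr}
D.~Frijio, \emph{A disproof of the $\tau$-conjecture for Newton polygons}, 2026,
arXiv:2612.49731.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Ge}
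O.~A. Gelfond, \emph{Zeros of systems of quasiperiodic polynomials}, FIAN preprint
no.~200, 1978.

\bibitem{GM88}
M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Ha}
B.~Haas, \emph{A simple counterexample to Kouchnirenko's conjecture}, Beitr\"age Algebra
Geom. \textbf{43} (2002), 1--8.

\bibitem{Ka}
B.~Ya. Kazarnovskii, \emph{On the zeros of exponential sums}, Soviet Math. Dokl.
\textbf{23} (1981), 347--351.

\bibitem{Kh91}
A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr., vol.~88, Amer. Math. Soc.,
1991.

\bibitem{KPT}
P.~Koiran, N.~Portier, and S.~Tavenas, \emph{On the intersection of a sparse curve and a
low-degree curve: a polynomial version of the lost theorem}, Discrete Comput. Geom.
\textbf{53} (2015), 48--63.

\bibitem{Lo}
S.~{\L}ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa
(3) \textbf{18} (1964), 449--474.

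\bibitem{Mi64}
J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc.
\textbf{15} (1964), 275--280.

\bibitem{PR}
M.~Passare and H.~Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and
triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004), 481--507.

\bibitem{Ro}
K.~F. Roth, \emph{On a problem of Heilbronn}, J. London Math. Soc. \textbf{26} (1951),
198--204.

\bibitem{WW}
M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower and upper
bounds, and a sharp bivariate five-monomial bound}, 2026, arXiv:2612.11382.

\end{thebibliography}

\end{document}
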